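\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\e{\epsilon}
\def\th{\theta}
\def\p{\partial}
\def\ls{\lesssim}
\def\bl{\boldsymbol}
\def\vp{\varphi}
\def\sg{\sigma}
\def\tom{\tilde\omega}
\def\Ne{\nabla_{\!\e}}
\def\De{\Delta_\e}
\def\dv{\operatorname{div}_\e}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cP{\mathcal P}

\begin{document}
\title[Vanishing viscosity limit outside a disc]{Vanishing viscosity limit of the 2D stationary Navier--Stokes equations outside a disc whose wall may be partly at rest, and an application}
\author{Claude}
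\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Prandtl--Batchelor limit for stationary Navier--Stokes flow outside a disc for every smooth wall speed $g\ge0$, $g\not\equiv0$. The datum need not be close to a rigid rotation, and its zero set is arbitrary. In particular, the wall may be at rest except on one short arc. The limit is $\frac Ar\bl e_\th$, where $A$ is the root mean square of $g$. The boundary layer expansion holds with the optimal error $O(\e r^{-2})$, where $\e^2$ is the viscosity. Pan and Zhao obtained this for small perturbations of a rigid rotation. Without any sign condition the statement is false. As an application, at fixed viscosity every smooth boundary datum can be changed on an arbitrarily short arc so that the exterior problem has a solution vanishing at infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit disc and let $(r,\th)$ be polar coordinates, with $\th\in\bT=\bR/2\pi\mathbb Z$. This paper concerns the limit $\e\to0$ in the problem
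\begin{equation}\label{ns}
\left\{\begin{aligned}
&\bl u^\e\cdot\nabla\bl u^\e+\nabla p^\e-\e^2\Delta\bl u^\e=0,\qquad \nabla\cdot\bl u^\e=0\qquad\text{in }\bR^2\setminus\overline B,\\
&\bl u^\e|_{\p B}=g(\th)\bl e_\th+\e^2\bl a^*(\th),\qquad \bl u^\e\to0\quad\text{as }r\to\infty .
\end{aligned}\right.
\end{equation}
We write $\bl u^\e=u^\e\bl e_\th+v^\e\bl e_r$. The main case is $\bl a^*=0$. The smooth vector field $\bl a^*$ is included for the sake of Theorem \ref{thfixed}.

Finding the limit of stationary flows at small viscosity is Problem 11b of Yudovich \cite{Y}. Pan and Zhao \cite[Theorem 1.1]{PZ} constructed solutions of \eqref{ns} and found their limit when $\bl a^*=0$ and $g=\omega+\delta f$, with $\omega>0$ and $\delta$ small. We treat all smooth wall speeds that do not change sign. Two difficulties arise. The boundary layer is now of order one, and is neither monotone nor concave. Moreover, both the Prandtl equation and the linearized Navier--Stokes operator degenerate on the set $\{g=0\}$.

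\medskip
\noindent{\bf Choice of the limiting Euler flow}

As in \cite{PZ}, the limit is the potential vortex $\tom r^{-1}\bl e_\th$ whose strength is given by the formula of Batchelor \cite{B} and Wood \cite{W},
\[
\tom=\Big(\frac1{2\pi}\int_0^{2\pi}g^2\,d\th\Big)^{1/2}.
\]
It is joined to the wall by the periodic Prandtl system on $\bT\times[0,\infty)$,
\begin{equation}\label{pr}
\bar U\bar U_\th+\bar V\bar U_\zeta=\bar U_{\zeta\zeta},\qquad \bar U_\th+\bar V_\zeta=0,\qquad (\bar U,\bar V)|_{\zeta=0}=(g,0),\qquad \lim_{\zeta\to\infty}\bar U=\tom ,
\end{equation}
where the limit is uniform in $\th$. Proposition \ref{propbl} provides a solution that is smooth up to the wall. We put $u_p=\bar U-\tom$.

\medskip
\noindent{\bf Statement of the main results}

Fix a smooth function $\chi(r)$ that equals $1$ on $[1,2]$ and $0$ on $[3,\infty)$. Set $\mu=\frac1{2\pi}\int_0^{2\pi}\bl a^*\cdot\bl e_r\,d\th$.

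\begin{theorem}\label{thmain}
Let $g\in C^\infty(\bT)$ satisfy $g\ge0$ and $g\not\equiv0$, and let $\bl a^*\in C^\infty(\bT;\bR^2)$. There are $\e_0,c,C>0$ such that for $0<\e\le\e_0$ problem \eqref{ns} has a smooth solution satisfying
\begin{gather}
\Big|u^\e-\frac{A_\e}r-\chi(r)\,u_p\Big(\th,\frac{r-1}\e\Big)\Big|+\Big|v^\e-\frac{\e^2\mu}r\Big|\le\frac{C\e}{r^2},\qquad |A_\e-\tom|\le C\e,\label{main1}\\
\Big|\operatorname{curl}\bl u^\e-\frac1\e\,\p_\zeta u_p\Big(\th,\frac{\ln r}\e\Big)\Big|\le Cr^{-c/\e},\label{main2}
\end{gather}
where $A_\e$ is a constant. If $\bl a^*=0$, then also $ru^\e\ge c\min\{1,\e^{-1}\ln r\}$, so the flow does not separate.

The constants $\e_0,c,C$ are uniform when $(g,\bl a^*)$ ranges over a bounded subset of $C^\infty$ on which $g\ge0$ and $\tom$ is bounded away from zero. In particular they do not depend on $\min g$.
\end{theorem}

\begin{remark}\label{remdelta}
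Let $\bl a^*=0$ and $g=\omega+\delta f$ with $f$ nonconstant. The theorem covers every $\delta\ge0$ with $\omega+\delta\min f\ge0$, including the endpoint. On bounded ranges of such $\delta$, the proof gives \eqref{main1} with $C\e\delta$ in place of $C\e$. Thus \cite[Theorem 1.1]{PZ} is a special case. The order $\e$ is optimal for nonconstant $g$, because $v^\e=\e\bar V+O(\e^2)$ for bounded $\zeta$ and $\bar V_\zeta(\th,0)=-g'$. Data $g\le0$ are handled by reflection.
\end{remark}

\begin{remark}
The result of \cite{PZ} does not extend to all $\delta$. Take $f=-2\cos\th-\cos2\th$ and $\delta>12\omega$. Then
\[
\tom^2=\omega^2+\tfrac52\delta^2>(\omega+\tfrac32\delta)^2=(\max g)^2,
\]
and \eqref{pr} has no smooth solution. Indeed, the weak maximum principle would give $\bar U\le\tom$. Far from the wall $\bar U>0$, so the equation in \eqref{vm} holds there. It shows that $\bar U^2$ has mean $\tom^2$ on every distant streamline. Hence $\bar U=\tom$ far from the wall. Hopf's lemma at a lowest point of $\{\bar U=\tom\}$ gives a contradiction.

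We do not decide the case of a fixed $g$ with a small negative part; see \cite{K} for a discussion of that problem. Discontinuous data are not covered either.
\end{remark}

Prandtl--Batchelor flows were constructed by Fei, Gao, Lin and Tao in a disc and in an annulus \cite{FGLT1,FGLT2}, for data near a rigid rotation. Drivas, Iyer and Nguyen \cite{DIN} built small periodic Prandtl layers along general curves. In \cite{FPZ,PZZ} one boundary component is at rest, but the Euler flow vanishes on it and the layer there is weak. Jia and Tao \cite{JT} treat two walls moving in opposite directions, each with nonvanishing speed. A wall that moves on one arc and rests on another already appears in Batchelor's sleeve example \cite{B}. We know of no earlier proof of the inviscid limit for such a wall.

For layers along a plate, the moving wall was treated by Guo and Nguyen \cite{GN}. Results for a wall at rest include those on short plates \cite{GI}, concave profiles \cite{GZ}, flows near the Blasius profile \cite{IM}, and forced shear flows \cite{GM,CWZ}. Smoothness of Oleinik's solutions up to a resting wall is due to Wang and Zhang \cite{WZ}.

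Theorem \ref{thmain} has a consequence for the problem with viscosity one,
\begin{equation}\label{ns1}
\bl u\cdot\nabla\bl u+\nabla p-\Delta\bl u=0,\quad\nabla\cdot\bl u=0,\qquad \bl u|_{\p B}=\bl a^*+\lambda g\bl e_\th,\qquad \bl u\to0\ \text{ as }r\to\infty .
\end{equation}
For $\lambda=0$ and general $\bl a^*$, existence is a classical problem related to Problem 2 of \cite{Y}. Results near fast rigid rotations are in \cite{HW,GHM,PZ}.

\begin{theorem}\label{thfixed}
Let $g$ and $\bl a^*$ be as in Theorem \ref{thmain}. For all sufficiently large $\lambda$, problem \eqref{ns1} has a smooth solution with
\[
|\bl u\cdot\bl e_\th-\tilde\lambda r^{-1}|\le C\lambda r^{-2},\qquad|\bl u\cdot\bl e_r-\mu r^{-1}|\le C\sqrt\lambda\,r^{-2},\qquad|\tilde\lambda-\lambda\tom|\le C\sqrt\lambda .
\]
\end{theorem}

Here $\bl a^*$ has arbitrary size and flux, and $g$ may be supported in any prescribed arc.

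\medskip
\noindent{\bf Notation.}
Let $Q=\bT\times(0,\infty)$, with coordinates $(\th,Y)$, and let $\|\cdot\|$ be the norm of $L^2(Q)$. We set
\[
\Ne=(\e\p_\th,\p_Y),\qquad \dv=\Ne\cdot{},\qquad\De=\e^2\p_\th^2+\p_Y^2,\qquad\{f,q\}=f_Yq_\th-f_\th q_Y .
\]
The symbol $\p^\alpha$ denotes unscaled derivatives in $(\th,Y)$. The norms we use are
\begin{gather*}
\|f\|_\sg=\|e^{\sg Y}f\|,\qquad\|f\|_{m,\sg}=\sum_{|\alpha|\le m}\|\p^\alpha f\|_\sg,\qquad[f]=\|e^{-\sg Y/2}(1-\p_\th^2)^{-1/2}f\|,\\
\|F\|_*=\inf\big\{\|F_0\|_\sg+\|\bl F\|_\sg:\ F=F_0+\dv\bl F\big\}.
\end{gather*}
The space $H^m_\sg$ carries the norm $\|\cdot\|_{m,\sg}$, and $H^\infty_\sg=\bigcap_mH^m_\sg$. We fix a smooth $\kappa(Y)$ that equals $0$ for $Y\le\frac12$ and $1$ for $Y\ge1$. Unless we say that $\e$ is fixed, the constants $c$, $C$ and those in $\ls$, $\approx$ are independent of $\e$ and have the uniformity stated in Theorem \ref{thmain}.

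\medskip
\noindent{\bf Strategy of proving Theorem \ref{thmain}}

\emph{The boundary layer.} We solve \eqref{pr} for $g>0$ and bound all derivatives independently of $\min g$. This is done by maximum principles in the classical variables of von Mises and Crocco \cite{OS}. The key fact is that the wall shear is bounded below wherever $g$ is small.

\emph{The linear estimate.} We divide the error stream function by the tangential velocity and use the quotient as a multiplier. This device comes from \cite{GN,GI,GZ}. It leaves a lower order term, which those papers control by a short length or by concavity. We show instead that the transport makes this term compact, uniformly in $\e$. The estimate then reduces to uniqueness for the linearized Prandtl equation, which follows from the $L^1$ contraction argument for the porous medium equation \cite{V}. For shear flows, a compactness argument was used in \cite{CWZ}.

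\emph{The nonlinear problem.} The linear estimate holds around every flow close to the layer. A continuity argument therefore closes the problem from the leading order approximation alone.

Section \ref{sec2} deduces both theorems from two propositions. The linear one is proved in Section \ref{sec3}, and the one on the boundary layer in Section \ref{sec4}.

\section{Preliminaries and proof of the main theorems}\label{sec2}

Dividing $\bl u^\e$ and $\e^2$ by $\tom$, we assume from now on that $\tom=1$.

\begin{proposition}\label{propbl}
System \eqref{pr} has a unique smooth solution such that, for some $\sg\in(0,\frac14]$,
\begin{equation}\label{blbd}
\bar U\ge c\min\{\zeta,1\},\qquad|\p^\alpha(\bar U-1)|\le C_\alpha e^{-2\sg\zeta}\quad\text{for all }\alpha .
\end{equation}
The constants $\sg,c,C_\alpha$ depend only on upper bounds for the $C^k$ norms of $g$. If $g-1=O(\delta)$ in every $C^k$, one can take $C_\alpha=O(\delta)$.
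\end{proposition}

We regard $\bar U$ as a function on $Q$ and put $\bar\Psi=\int_0^Y\bar U$ and $\bar W=\bar U_Y$. Then $\{\bar\Psi,\bar W\}=\bar W_{YY}$.

Let $s=\ln r=\e Y$ and $J=e^{2\e Y}$. Let $\Theta(\th,s)$ be the harmonic function such that $\Theta+\mu\th$ is periodic and bounded and $-\Theta_\th(\th,0)=\bl a^*\cdot\bl e_r$. Put $\bl b=(\Theta_s,-\Theta_\th)(\th,\e Y)$. Then $\dv\bl b=0$, and $\bl b-(0,\mu)$ is $O(e^{-\e Y})$ together with all its derivatives. We look for
\begin{equation}\label{ansatz}
ru^\e=\Psi_Y+\e^2b_1,\qquad rv^\e=-\e\Psi_\th+\e^2b_2,\qquad\Psi=AY+\cG_\e W,
\end{equation}
where $\cG_\e W$ is the bounded solution of $\De\vp=JW$ with $\vp|_{Y=0}=0$. This velocity field is divergence free and has vorticity $W/\e$. The vorticity equation and the boundary condition become
\begin{equation}\label{eqW}
\mathcal N(A,W):=\{\Psi,W\}+\e\dv(\bl bW)-\De W=0,\qquad\Psi_Y|_{Y=0}=g^\e,
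\end{equation}
with $g^\e=g+\e^2(\bl a^*\cdot\bl e_\th-b_1|_{Y=0})$. Note that $\bar\Psi=Y+\cG_0\bar W$.

\begin{lemma}
Let $0\le\e\le\sg/16$ and $\vp=\cG_\e Z$. Then
\begin{gather}
\sup_Y\|(\vp,\vp_Y)\|_{L^2(\bT)}\ls\|Z\|_{\sg/2},\qquad\sup_Y\|\p^\alpha\vp\|_{L^2(\bT)}\ls\|Z\|_{|\alpha|,\sg/2},\label{G1}\\
\|\p_Y(\cG_\e-\cG_0)Z\|_{C^m(Q)}\ls\e\|Z\|_{m+2,\sg},\label{G2}\\
|\Ne\vp|\ls(\e e^{-\e Y}+e^{-\sg Y/2})\|Z\|_{2,\sg}.\label{G3}
\end{gather}
For fixed $\e>0$, $Z\in H^m_\sg$ implies $\nabla\vp\in H^{m+1}(Q)$.
\end{lemma}

\begin{proof}
The Fourier coefficients in $\th$ are
\[
\hat\vp_k(Y)=-\int_0^\infty\Gamma_k(Y,Y')\,(J\hat Z_k)(Y')\,dY',\qquad\Gamma_k=\frac12\int_{|Y-Y'|}^{Y+Y'}e^{-\e|k|t}\,dt .
\]
The kernel satisfies
\[
0\le\Gamma_k\le Y',\qquad \e|k|\Gamma_k\le1,\qquad|\p_Y\Gamma_k|\le1,\qquad|\p_Y\Gamma_k-\mathbf 1_{Y<Y'}|\le\e|k|Y'.
\]
For $Y'<Y$ we also have $|\p_Y\Gamma_k|=\e|k|\Gamma_k\le\e|k|Y'e^{-\e(Y-Y')}$. The Cauchy--Schwarz inequality in $Y'$ and $k$ now gives all the bounds with at most one $Y$-derivative. The others follow from $\vp_{YY}=JZ-\e^2\vp_{\th\th}$. The last assertion is elliptic regularity on the nonzero modes and direct integration on the zero mode.
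\end{proof}

The approximate solution is the layer with a small correction of its wall speed:
\[
W^0=\bar W+J^{-1}\De\big(\beta(\th)Y(1-\kappa)\big),\qquad\beta=g^\e-1-\p_Y\cG_\e\bar W|_{Y=0},\qquad\Psi^0=Y+\cG_\e W^0 .
\]
Then $\Psi^0_Y|_{Y=0}=g^\e$. By \eqref{G2}, $\beta$ and $\Psi^0_Y-\bar U$ are $O(\e)$ in every $C^m$. Hence $\p^\alpha(\Psi^0-\bar\Psi)=O(\e(1+Y))$. Since $\bar W$ decays like $e^{-2\sg Y}$, the residual $R=\mathcal N(1,W^0)$ satisfies
\begin{equation}\label{res}
\|W^0-\bar W\|_{m,\sg}+\|R\|_{m,\sg}\le C_m\e .
\end{equation}

To an error $(a,Z)\in\bR\times H^m_\sg$ we attach the stream function $\vp=aY+\cG_\e Z$. Let $\cD^m$ be the space of such pairs with $\vp_Y|_{Y=0}=0$. The linearization of $\mathcal N$ at $(A,W)$ is
\[
\cL(a,Z)=\{\Psi,Z\}+\{\vp,W\}+\e\dv(\bl bZ)-\De Z .
\]
Its limit at infinity is $\cL_\infty(a,Z)=AZ_\th+\e\mu Z_Y-\De Z$.

\begin{proposition}\label{proplin}
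There is $\eta>0$ with the following property. Assume that $W\in H^\infty_\sg$ and
\begin{equation}\label{adm}
0<\e\le\eta,\qquad|A-1|+\|W-\bar W\|_{6,\sg}\le\eta,\qquad\Psi_Y|_{Y=0}\ge g-\eta\e .
\end{equation}

\noindent{\rm i)} For $(a,Z)\in\cD^2$ we have $|a|+\|Z\|_\sg\le C\|\cL(a,Z)\|_*$.

\noindent{\rm ii)} For $(0,Z)\in\cD^2$ and every $\gamma>0$ we have
\[
\|e^{-\sg Y}(\vp,\Ne\vp)\|\le\gamma\|\cL(0,Z)\|_*+C_\gamma[\vp].
\]

\noindent{\rm iii)} For $m\ge2$, both $\cL$ and $\cL_\infty$ are isomorphisms from $\cD^m$ onto $H^{m-2}_\sg$.
\end{proposition}

\subsection{Proof of Theorem \ref{thmain}}

\begin{proposition}\label{propnl}
Let $m\ge6$. For $\e\le\e_0(m)$ there is $(a,Z)\in\cD^m$ with $Z\in H^\infty_\sg$ such that
\[
\mathcal N(1+a,W^0+Z)=0,\qquad|a|+\|Z\|_{m,\sg}\le C_m\|R\|_{m,\sg}.
\]
\end{proposition}

\begin{proof}
For $t\in[0,1]$ consider the equation $\mathcal N(1+a,W^0+Z)=(1-t)R$, that is,
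\begin{equation}\label{err}
\{\Psi^0,Z\}+\{\vp,W^0\}+\{\vp,Z\}+\e\dv(\bl bZ)-\De Z=-tR .
\end{equation}
Let $(a,Z)\in\cD^m$ be a solution with
\begin{equation}\label{boot}
|a|+\|Z\|_{m,\sg}\le\sqrt\e .
\end{equation}
By \eqref{err} and \eqref{G1}, $\cL_\infty(a,Z)\in H^{m-1}_\sg$, where we take $A=1$. Part iii) gives $Z\in H^{m+1}_\sg$, and by iteration $Z\in H^\infty_\sg$. Put
\[
Z_n=\p_\th^nZ,\qquad\vp_n=\p_\th^n\vp,\qquad\cE_n=|a|+\sum_{j\le n}\|Z_j\|_\sg .
\]

\emph{Step 1: tangential derivatives.} The left side of \eqref{err} equals $\cL(a,Z)$ with $\cL$ taken at the midpoint $(1+\frac a2,W^0+\frac Z2)$. This point satisfies \eqref{adm} for small $\e$. Hence $\cE_0\ls\|R\|_\sg$.

Now let $1\le n\le m$ and take $\cL$ at $(1+a,W^0+Z)$. We have $(0,Z_n)\in\cD^2$, and $F_n=\cL(0,Z_n)$ is given by
\begin{align*}
-F_n={}&t\p_\th^nR+\e\dv\big(\p_\th^n(\bl bZ)-\bl bZ_n\big)+\sum_{j=1}^{n-1}\binom nj\{\vp_j,Z_{n-j}\}\\
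&+\sum_{j=1}^n\binom nj\Big(\{\p_\th^j\Psi^0,Z_{n-j}\}+\{\vp_{n-j},\p_\th^jW^0\}\Big).
\end{align*}
We estimate the brackets by $\|\{f,q\}\|_*\le\|(f_Yq)_\th\|_\sg+\|f_\th q\|_\sg$.

The first sum produces products $\p_Y^i\vp_j\,Z_l$ with $i\le1$, $1\le j,l\le n$ and $j+l=n+1$. By \eqref{G1} and the Sobolev inequality on $\bT$, their $\|\cdot\|_\sg$ norms are at most
\[
C\min\{\cE_{j+1}\cE_l,\ \cE_j\cE_{l+1}\}\ls\sqrt\e\,\cE_n .
\]
The second sum is $O(\cE_{n-1})$ in $\|\cdot\|_*$, apart from the terms $n\Psi^0_{\th Y}Z_n-nW^0_{\th Y}\vp_n$. For these we write
\[
\Psi^0_{\th Y}Z_n=\bar U_\th J^{-1}\dv\Ne\vp_n+O(\e)Z_n
\]
and use the decay \eqref{blbd}. Altogether,
\[
\|F_n\|_*\ls\|R\|_{n,\sg}+\cE_{n-1}+\sqrt\e\,\cE_n+\|e^{-\sg Y}(\vp_n,\Ne\vp_n)\| .
\]
Since $[\vp_n]\ls\cE_{n-1}$, part ii) with a small $\gamma$ removes the last term. Part i) and induction then give $\cE_m\ls\|R\|_{m,\sg}$.

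\emph{Step 2: normal derivatives.} Apply $\p_Y^{m-2}$ to \eqref{err}. By \eqref{G1} and \eqref{boot},
\[
\|\p_Y^mZ\|_\sg\ls\e^2\|Z\|_{m,\sg}+\|Z\|_{m-1,\sg}+|a|+\|R\|_{m,\sg}.
\]
Interpolation in each Fourier mode gives $\|Z\|_{m,\sg}\ls\cE_m+\|\p_Y^mZ\|_\sg$ and $\|Z\|_{m-1,\sg}\le\gamma\|Z\|_{m,\sg}+C_\gamma\cE_0$. Therefore
\begin{equation}\label{apriori}
|a|+\|Z\|_{m,\sg}\le C_m\|R\|_{m,\sg}\le\tfrac12\sqrt\e .
\end{equation}

\emph{Step 3: continuation.} Fix $\e$, and consider the set of $t$ for which \eqref{err} has a solution in $\cD^m$ satisfying \eqref{boot}. It contains $0$, and it is closed by weak compactness. The left side of \eqref{err} is a continuous quadratic map $\cD^m\to H^{m-2}_\sg$. So the set is open by \eqref{apriori}, part iii) and the implicit function theorem. Hence it contains $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take $m=6$, $A=A_\e=1+a$ and $W=W^0+Z$, and define $\bl u^\e$ by \eqref{ansatz}. Then \eqref{eqW} holds. With $\varpi=\operatorname{curl}\bl u^\e$, the momentum equation reads
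\[
\nabla\big(p^\e+\tfrac12|\bl u^\e|^2\big)=(\e^2\nabla\varpi-\varpi\bl u^\e)^\perp .
\]
The field $\e^2\nabla\varpi-\varpi\bl u^\e$ is divergence free by \eqref{eqW}. It is $o(1/r)$, so its flux through circles is zero. Thus a single-valued pressure exists.

By \eqref{res}, $|A_\e-1|+\|W-\bar W\|_{6,\sg}\ls\e$. The Sobolev inequality gives \eqref{main2}. By \eqref{G1} and \eqref{G2},
\[
\|\Psi_Y-\bar U\|_{C^1}\ls\e,\qquad|\Psi_\th|\ls1 .
\]
For $r\le3$ we have $0\le\frac{r-1}\e-Y\ls\e Y^2$ and $|r^{-1}-\chi(r)|\ls\e Y$. With \eqref{blbd} this proves \eqref{main1} for $r\le3$. For $r\ge3$, \eqref{G3} gives
\[
|\Ne\cG_\e W|\ls\e r^{-1}+r^{-\sg/(2\e)}\ls\e r^{-1},
\]
and \eqref{main1} follows from \eqref{ansatz}.

If $\bl a^*=0$, then $\Psi_Y-\bar U$ vanishes on the wall. Hence $ru^\e=\Psi_Y\ge(c-C\e)\min\{Y,1\}$.

In the setting of Remark \ref{remdelta}, the bounds for $\bar W$ carry a factor $\delta$ by Proposition \ref{propbl}. So do those for $\beta$, $R$, $a$ and $Z$, and hence all the error bounds above.
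\end{proof}

\subsection{Proof of Theorem \ref{thfixed}}
Apply Theorem \ref{thmain} with $\e=\lambda^{-1/2}$. Then $(\bl u,p)=(\lambda\bl u^\e,\lambda^2p^\e)$ solves \eqref{ns1}, and the bounds follow from \eqref{main1}. \qed

\section{Linear stability estimates}\label{sec3}

This section proves Proposition \ref{proplin}. Write $U=\Psi_Y$, $V=-\Psi_\th$ and $F=\cL(a,Z)$.

Dropping the term with $\bl b$ and replacing $A$ by $A+2\eta\e$ changes $F$ by at most $C\eta\|Z\|_\sg$ in $\|\cdot\|_*$. This error is absorbed when $\eta$ is small. In proving i) and ii) we may therefore assume that
\[
\bl b=0,\qquad U|_{Y=0}>g .
\]
By \eqref{adm}, \eqref{G1} and \eqref{G2},
\[
\|U-\bar U\|_{C^4}\ls\eta,\qquad|V|+|\Psi-AY|\ls1,\qquad|\p^\alpha W|\ls e^{-\sg Y}\quad(|\alpha|\le4).
\]
Since $U-\bar U$ is positive on the wall, \eqref{blbd} gives, for small $\eta$,
\begin{equation}\label{Ulow}
U\ge c\min\{Y,1\}.
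\end{equation}
We also have $\inf U>0$, but no constant will depend on this infimum.

\subsection{The energy estimate for the quotient}

Until Section \ref{secliou} we take $a=0$. Define
\[
h=\vp/U,\qquad S=Z-W_Yh .
\]
The function $S$ is the variation of the vorticity at fixed stream function, a good unknown in the sense of Alinhac \cite{A}. Put
\[
N=\|\Ne h\|,\qquad D=\|\sqrt U\,\Ne^2h\|,\qquad E=\|Z\|_\sg+D+N+\|F\|_* .
\]
Call $\xi$ a \emph{test function} if it is bounded, vanishes at $Y=0$, and has $\nabla\xi\in H^1_0(Q)$. Test functions obey Hardy's inequality $\|\xi/Y\|\le2\|\xi_Y\|$. Since $\inf U>0$, $h$ is a test function.

From $\De U=(JW)_Y=JW_Y+2\e JW$ we get
\begin{gather}
JZ=U\De h+2\Ne U\cdot\Ne h+(JW)_Yh,\qquad\text{so that}\quad\|JZ\|\ls D+N,\label{id0}\\
UJS=\dv(U^2\Ne h)+2\e UJWh .\label{id1}
\end{gather}
The product rule gives $\{\Psi,W_Yh\}+\{Uh,W\}=\p_Y(h\{\Psi,W\})$, since the terms with $h_\th$ cancel. So the equation is
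\begin{equation}\label{id2}
\{\Psi,S\}+\p_Y\big(h\{\Psi,W\}\big)-\De Z=F .
\end{equation}

\begin{lemma}\label{lemen}
Every test function $\xi$ satisfies
\begin{equation}\label{weak}
\Big|\int_QU^2\Ne h\cdot\Ne\xi_\th-\int_QJZ\,\De\xi\Big|\ls E\,\|\Ne\xi\| .
\end{equation}
Moreover, $D^2\ls EN$.
\end{lemma}

\begin{proof}
Multiply \eqref{id2} by $J\xi$ and integrate. By \eqref{id1},
\begin{align*}
\int\{\Psi,S\}J\xi&=-\int JS\,(U\xi_\th+V\xi_Y+2\e V\xi)\\
&=\int U^2\Ne h\cdot\Ne\xi_\th-2\int UJWh\,\e\xi_\th-\int JSV(\xi_Y+2\e\xi).
\end{align*}
The viscous term is
\[
\int\De Z\,J\xi=\int JZ\,(\De\xi+4\e\xi_Y+4\e^2\xi).
\]
Hardy's inequality and the decay of $W$ give $\|(1+Y)J(Z,S,hW,h\{\Psi,W\})\|\ls E$. They also give $|\int FJ\xi|\ls\|F\|_*\|\Ne\xi\|$. Hence every term other than the two in \eqref{weak} is $O(E\|\Ne\xi\|)$.

Now take $\xi=h$. The first integral in \eqref{weak} equals $-\int UU_\th|\Ne h|^2=O(N^2)$. Both $\nabla h$ and $\nabla\vp$ vanish on the wall, so the second integral equals
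\begin{align*}
\int\Ne^2(Uh):\Ne^2h&=D^2+\int\Ne U\cdot\Ne|\Ne h|^2+\int h\,\Ne^2U:\Ne^2h\\
&=D^2-\int\De U\,|\Ne h|^2-\int\Ne^2U(\Ne h,\Ne h)-\int h\,\Ne(JW)_Y\cdot\Ne h .
\end{align*}
This is $D^2+O(N^2)$, and the lemma follows.
\end{proof}

\subsection{The weighted estimate for the vorticity}

\begin{lemma}\label{lemfar}
For small $\eta$ we have $\|Z\|_\sg\ls\|F\|_*+D+N$.
\end{lemma}

\begin{proof}
Let $\mathcal Af=\{\Psi,f\}-\De f$. We first show that
\begin{equation}\label{far}
\|f\|_\sg\ls\|\mathcal Af\|_*+\|f\|\qquad\text{for }f\in H^1_\sg .
\end{equation}
Put $\kappa_L=\kappa(Y-L)$ and $\tilde f=\kappa_Lf$, with $L$ large. Then
\[
\mathcal A\tilde f=\kappa_L\mathcal Af+(V\kappa_L'+\kappa_L'')f-2(\kappa_L'f)_Y .
\]
In $Y\ge L$ use the coordinates $(\th,z)$ with $z=\Psi$. Then $e^{\sg Y}\approx e^{\sg'z}$, where $\sg'=\sg/A\in[\frac\sg2,\frac12]$. With $\Ne=(\e\p_\th,\p_z)$ in these coordinates,
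\[
U^{-1}\mathcal A=\p_\th-\dv(\mathbb M\Ne),\qquad\mathbb M=\frac1U\begin{pmatrix}1&-\e V\\-\e V&U^2+\e^2V^2\end{pmatrix}=I+O(\eta+e^{-2\sg L}).
\]
Since $U$ is the Jacobian, $U^{-1}\mathcal A\tilde f$ has the form $F_0+\dv\bl F$ in the new coordinates too. The weighted norms of $F_0$ and $\bl F$ are at most $C_L(\|\mathcal Af\|_*+\|f\|)$.

On $\bT\times\bR$, the operator $e^{\sg'z}(\p_\th-\De)e^{-\sg'z}$ has the symbol
\[
P(k,\ell)=\e^2k^2+\ell^2-\sg'^2+i(k+2\sg'\ell).
\]
It satisfies $|P|\gtrsim1+\e^2k^2+\ell^2$. If $\e^2k^2+\ell^2\ge2\sg'^2$, this follows from the real part. Otherwise $|\operatorname{Im}P|\ge\frac14$ for $k\ne0$, and $|P|=\ell^2+\sg'^2$ for $k=0$. By Plancherel's theorem,
\[
\|e^{\sg'z}(\tilde f,\Ne\tilde f)\|\le C_L(\|\mathcal Af\|_*+\|f\|)+C(\eta+e^{-2\sg L})\|e^{\sg'z}\Ne\tilde f\| .
\]
Taking $L$ large and $\eta$ small proves \eqref{far}.

By \eqref{id2},
\[
\mathcal AS=F+\dv\Ne(W_Yh)-\p_Y(h\{\Psi,W\}).
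\]
For $|\alpha|\le2$ we have $\|h\,\p^\alpha W\|_\sg\ls N+\|Z\|_{\sg/2}$. For $Y\le1$ this is Hardy's inequality. For $Y\ge1$ it follows from \eqref{G1}, because $e^{\sg Y}\p^\alpha W$ is bounded in $L^2_YL^\infty_\th$. So \eqref{far} with $f=S$ yields
\[
\|Z\|_\sg\ls\|F\|_*+N+\|Z\|_{\sg/2}.
\]
We conclude by $\|Z\|_{\sg/2}^2\le\|Z\|\,\|Z\|_\sg$ and \eqref{id0}.
\end{proof}

\subsection{Compactness of the lower order term}

\begin{lemma}\label{lemcpt}
For every $\gamma>0$ we have $N\le\gamma E+C_\gamma[\vp]$.
\end{lemma}

\begin{proof}
A function $f$ on $(0,1)$ satisfies $|f(Y)|^2\ls(1+|\ln Y|)\int_0^1(t|f'|^2+|f|^2)\,dt$. Apply this to $\Ne h$ and use \eqref{Ulow}. For $0<d\le1$ we obtain
\begin{equation}\label{wall}
\int_{Y<d}|\Ne h|^2\ls\sqrt d\,E^2 .
\end{equation}
Let $\mathcal B(\xi)=\int U^2\Ne h\cdot\Ne\xi$ and $\kappa_d=\kappa(Y/d)$. Let $\Pi$ be the projection on the Fourier modes $|k|\le K$. We split
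\[
h=(1-\kappa_d)h+(1-\Pi)(\kappa_dh)+\Pi(\kappa_dh).
\]

By \eqref{wall} and the Poincar\'e inequality on $(0,d)$, the first part contributes $O(\sqrt d\,E^2)$ to $\mathcal B(h)$.

The second part equals $\xi_\th$ for the test function $\xi=\p_\th^{-1}(1-\Pi)(\kappa_dh)$. By \eqref{Ulow}, $\|\Ne\xi\|+\|\De\xi\|\le C_dE/K$. So \eqref{weak} bounds its contribution by $C_dE^2/K$.

For the third part we integrate by parts. By \eqref{id1}, $\|\dv(U^2\Ne h)\|_{\sg/2}\ls E$. Multiplication by $\kappa_d/U$ has norm at most $C_d$ on $H^{-1}(\bT)$, for every $Y$. So this contribution is at most $C_dKE[\vp]$.

Using \eqref{wall} once more, with a second parameter $d'$, we arrive at
\[
N^2\le C\sqrt{d'}E^2+\frac C{d'^2}\mathcal B(h)\le C\sqrt{d'}E^2+\frac C{d'^2}\Big(\sqrt d\,E^2+\frac{C_d}KE^2+C_dKE[\vp]\Big).
\]
Choose $d'$, then $d$, then $K$, and apply Young's inequality.
\end{proof}

Lemmas \ref{lemen} and \ref{lemfar} give $E\ls\|F\|_*+N$. With Lemma \ref{lemcpt} we get
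\begin{equation}\label{semi}
E\ls\|F\|_*+[\vp],\qquad N\le\gamma\|F\|_*+C_\gamma[\vp].
\end{equation}
By Hardy's inequality $\|e^{-\sg Y}(\vp,\Ne\vp)\|\ls N$. This proves part ii) of Proposition \ref{proplin}.

\subsection{The limiting problem and the proof of Proposition \ref{proplin}}\label{secliou}

\begin{lemma}\label{lemliou}
Let $Z\in H^0_\sg$, $a\in\bR$ and $\vp=aY+\cG_0Z$. Assume that $\vp_Y|_{Y=0}=0$ and that $\{\bar\Psi,Z\}+\{\vp,\bar W\}=Z_{YY}$ in distributions. Then $\vp=0$.
\end{lemma}

\begin{proof}
In $Y>0$ put $h=\vp/\bar U$, $S=Z-\bar W_Yh$ and
\[
q=\bar U^2h_Y=\bar U\vp_Y-\bar W\vp .
\]
Then $q_Y=\bar US=\bar UZ-\bar W_Y\vp$ belongs to $L^1(Q)$. Also $q=0$ on the wall and $q\to a$ at infinity. Since $\{\bar\Psi,\bar W\}=\bar W_{YY}$, identity \eqref{id2} becomes $\{\bar\Psi,S\}=\p_Y(S_Y+\bar W_Yh_Y)$.

Pass to the coordinates $(\th,z)$ with $z=\bar\Psi$. There $S=q_z$, and $\bar W_Y=\bar U\bar U_\th$ by \eqref{pr}. So
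\[
\p_z\big(q_\th-\bar Uq_{zz}-q\,\bar U_\th/\bar U\big)=0 .
\]
As $z\to\infty$ we have $q\to a$ in $L^1(\bT)$, so the distribution in parentheses is zero. That is,
\begin{equation}\label{linvm}
(q/\bar U)_\th=q_{zz}\qquad(z>0).
\end{equation}
By interior parabolic regularity $q$ is smooth in $z>0$. Kato's inequality gives $(|q|/\bar U)_\th\le|q|_{zz}$. Hence $M(z)=\int_\bT|q|\,d\th$ is convex. Since
\[
M(z)\le\int_{\{\bar\Psi<z\}}|q_Y|\,d\th\,dY,
\]
$M$ is bounded and $M(0+)=0$. A bounded convex function on $(0,\infty)$ is nonincreasing, so $M=0$.

Thus $\vp=h(\th)\bar U$. The wall conditions give $h\bar U=h\bar U_Y=0$ at $Y=0$. By \eqref{blbd}, $\bar U$ and $\bar U_Y$ have no common zero on the wall. Hence $h=0$.
\end{proof}

\begin{proof}[Proof of part {\rm i)}]
The function $Y\kappa(Y)$ is the stream function of the pair $(1,J^{-1}(Y\kappa)'')\in\cD^2$, and the image of this pair under $\cL$ is bounded in $\|\cdot\|_\sg$. Subtract $a$ times this pair from $(a,Z)$ and apply \eqref{semi}. This gives
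\begin{equation}\label{semi2}
\|Z\|_\sg\ls\|F\|_*+|a|+[\vp].
\end{equation}

Suppose that i) fails for every choice of $\eta$ and $C$. Then there is a sequence with $\eta_n\to0$, $|a_n|+\|Z_n\|_\sg=1$ and $\|F_n\|_*\to0$. The datum $g$ may vary with $n$. Along a subsequence, the layers converge in $C^\infty_{\rm loc}$ to a solution of \eqref{pr} satisfying \eqref{blbd}. We may also assume that $a_n\to a$ and $Z_n\rightharpoonup Z$ in $H^0_\sg$.

Put $\vp=aY+\cG_0Z$. By the formula for $\Gamma_k$, each Fourier coefficient of $(\vp_n,\p_Y\vp_n)$ converges to that of $(\vp,\vp_Y)$ at every $Y\ge0$. Hence $\vp_Y|_{Y=0}=0$, and \eqref{G1} gives $[\vp_n-\vp]\to0$. By \eqref{semi2}, $\vp\ne0$.

The coefficients $\nabla\Psi_n$ and $\nabla W_n$ converge locally uniformly. So we can pass to the limit in the equation, with both brackets written in divergence form. The limit contradicts Lemma \ref{lemliou}.
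\end{proof}

\begin{proof}[Proof of part {\rm iii)}]
Here $\e$ is fixed and $\bl b$ is restored. On the mode $k$, the characteristic roots of $\cL_\infty$ are
\[
\tfrac12\e\mu\pm\big(\tfrac14\e^2\mu^2+\e^2k^2+iAk\big)^{1/2}.
\]
For $k=0$ both roots exceed $-\sg$. For $k\ne0$ one root has positive real part. The other is $-\lambda_k$, where $\operatorname{Re}\lambda_k>2\sg$ and $\operatorname{Re}\lambda_k\approx|\lambda_k|\approx|k|$.

Given $F\in H^{m-2}_\sg$, extend it to $\bT\times\bR$. The weighted Fourier transform then gives a particular solution $Z^p\in H^m_\sg$. The general solution is $Z=Z^p+\sum_{k\ne0}c_ke^{ik\th-\lambda_kY}$. The wall condition is
\[
\int_0^\infty e^{(2-|k|)\e Y}\hat Z_k\,dY=a\,\mathbf 1_{k=0}.
\]
It determines $a$ and every $c_k$, and it gives $|c_k|\ls|k|^{1/2}\|e^{\sg Y}\hat Z^p_k\|_{L^2}$. Therefore $Z\in H^m_\sg$, and $\cL_\infty$ is an isomorphism.

The difference $\cL-\cL_\infty$ is the sum of $\{\vp,W\}$ and a first order operator whose coefficients tend to zero at infinity with all their derivatives. Both are compact from $\cD^m$ to $H^{m-2}_\sg$, by \eqref{G1} and Rellich's theorem. So $\cL$ has index zero. It is injective by i).
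\end{proof}

\section{Construction of the boundary layer}\label{sec4}

This section proves Proposition \ref{propbl}. Until the last proof we assume $g>0$, but no constant will depend on $\min g$. We use the standard theory of uniformly parabolic equations in \cite{L}: solvability, the Krylov--Safonov Harnack and H\"older estimates, and the Schauder estimates. We also use the comparison principle for the porous medium equation \cite{V}.

\subsection{Estimates in von Mises variables}

Let $z=\int_0^\zeta\bar U$, $u(\th,z)=\bar U(\th,\zeta)$ and $w=u^2$. Then \eqref{pr} becomes
\begin{equation}\label{vm}
2u_\th=(u^2)_{zz},\qquad u(\th,0)=g .
\end{equation}
Equivalently $\cP w=0$, where $\cP=\p_\th-u\p_z^2$.

Solve \eqref{vm} forward in $\th$, starting at a minimum point of $g$ with the constant initial value $\min g$. The solution stays between $\min g$ and $\max g$. By comparison, $u(\th+2\pi n,z)$ increases with $n$. Its limit is a smooth periodic solution, again denoted by $u$. The mean of $w$ in $\th$ is affine in $z$ and bounded, so it equals $\tom^2=1$.

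Bounded periodic solutions of $\cP f=0$ obey the maximum principle on each half-cylinder $z\ge z_1$, because $\cP\ln(1+z)>0$.

\begin{lemma}\label{lemvm}
We have $w\ge c_0\min\{z,1\}$ for some $c_0>0$. For $z\le1$,
\begin{equation}\label{near}
w\approx g^2+z,\qquad w_{zz}\ge-C,\qquad|w_z|\le C .
\end{equation}
At points where $u\ge d>0$ we have $|\p^\alpha_{\th,z}(w-1)|\le C_{\alpha,d}\,e^{-cz}$.
\end{lemma}

\begin{proof}
Since $\max g\ge1$, we have $g\ge\frac12$ on an interval $[\th_0,\th_0+l]$, where $l\in(0,\frac12]$ depends only on $\|g'\|_\infty$. Compare $u$ with the travelling wave $(\th-\th_0-z)_+$. This gives $w\ge l^2/4$ for $\th=\th_0+l$ and $z\le l/2$. For $\th\ge\th_0+l$ and $z\le l/2$, the function
\[
\tfrac14l^2e^{-K(\th-\th_0-l)}\sin(2\pi z/l),\qquad K=(2\pi/l)^2\max g,
\]
is a subsolution for $\cP$. Using it over one period gives $w\ge cz$ for $z\le l/4$. The minimum principle on $z\ge l/4$ completes the lower bound.

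So $\cP$ is uniformly parabolic away from $z=0$. By periodicity, Harnack's inequality bounds the maximum of a nonnegative solution on a circle $z=\text{const}$ by its minimum on that circle. Apply this to $w-\inf_{z\ge j}w$ and use the maximum principle. We get
\[
\operatorname*{osc}_{z\ge j+1}w\le(1-c)\operatorname*{osc}_{z\ge j}w\qquad(j\ge1).
\]
Since $w$ has mean one, $|w-1|\le Ce^{-cz}$. By interior estimates, all derivatives decay at the same rate for $z\ge1$.

On $0<z\le1$ we use the barrier $\phi=2z-z^{3/2}$. We have
\begin{equation}\label{bar}
\cP\phi=\tfrac34uz^{-1/2}\ge c,\qquad\cP(w-g^2)=-(g^2)',\qquad\cP\big(w_\th-(g^2)'\big)=\frac{w_\th^2}{2w}-(g^2)''.
\end{equation}
Comparison with $C\phi$ gives $|w-g^2|\le Cz$ and $w_\th\ge(g^2)'-Cz$. Together with $w\ge c_0z$, the first bound gives $w\approx g^2+z$. The second then gives $w_{zz}=w_\th/u\ge-C$. So $w_z+Cz$ is nondecreasing in $z$. It is bounded at $z=0$ and at $z=1$, and hence $|w_z|\le C$.

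Finally, by \eqref{near}, a point where $u\ge d$ has a neighborhood of size $c_d$ on which $u\ge c_d$. Interior and boundary estimates there give the last assertion.
\end{proof}

Let $\tau=\bar U_\zeta=w_z/2$ and $\Sigma_d=\{u\le d\}$.

\begin{lemma}\label{lemhopf}
There is $d_0>0$ such that $\tau\approx1$ on $\Sigma_{d_0}$. For $d\le d_0$, the map $(\th,z)\mapsto(\th,u)$ identifies $\Sigma_d$ with $\{g(\th)\le u\le d\}$.
\end{lemma}

\begin{proof}
Put $K=\frac3{16}c_0^{3/2}$. Suppose that $g_*=g(\th_*)$ is so small that $g_*^2\le c_0/2$ and $2g_*\|g'\|_\infty\le K$. On the rectangle $[\th_*-g_*^2/K,\th_*]\times[0,1]$ consider
\[
\underline w=g_*^2-K(\th_*-\th)+\tfrac14c_0(z+z^{3/2}).
\]
Since $u\ge\sqrt{c_0z}$, we have $\cP\underline w\le0$. On the initial side and on $z=1$ we have $\underline w\le c_0z\le w$. On the wall,
\[
g^2\ge g_*^2+2g_*(g-g_*)\ge\underline w .
\]
Hence $\underline w\le w$ on the rectangle, with equality at $(\th_*,0)$. So $w_z(\th_*,0)\ge c_0/4$. By \eqref{near}, $w_z(\th_*,z)\ge c_0/8$ for $z\le z_0$, with a fixed $z_0>0$.

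For small $d$, Lemma \ref{lemvm} gives $g^2+z\ls d^2$ on $\Sigma_d$. So the last bound holds at each point of $\Sigma_d$ and on the segment joining it to the wall. Both assertions follow.
\end{proof}

\subsection{Estimates in Crocco variables}

As a function of $(\th,u)$ on $\Sigma_{d_0}$, the shear $\tau$ satisfies
\begin{equation}\label{cr}
u\tau_\th=\tau^2\tau_{uu},\qquad\tau\tau_u=gg'\quad\text{on the wall }u=g .
\end{equation}

\begin{lemma}\label{lemcr}
After decreasing $d_0$, all derivatives of $\tau(\th,u)$ are bounded on $\Sigma_{d_0}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemvm} and \ref{lemhopf}, they are bounded by constants $C_d$ on $\{d\le u\le d_0\}$.

\emph{Step 1: first derivatives.} The function $\rho=\tau_u$ solves
\[
u\tau^{-2}\rho_\th-\rho_{uu}+\Big(\frac1u-\frac{2\rho}\tau\Big)\rho_u=0,\qquad\rho=\frac{gg'}\tau\quad\text{on the wall}.
\]
So $|\rho|\le C$ by the maximum principle. Decrease $d_0$ so that $2u|\rho|<\tau$ on $\Sigma_{d_0}$. Then $u$ is a supersolution of this equation, and comparison gives $|\rho|\le Cu$.

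In von Mises variables $w_\th=2\tau\rho$. Hence $w_\th^2/w$ is bounded on $\Sigma_{d_0}$, and by Lemma \ref{lemvm} it is bounded everywhere. Now \eqref{bar} gives the two-sided bound $|w_\th-(g^2)'|\le Cz$. Thus $|w_{\th z}|\le C$ on the wall, and so $\tau_\th=\frac12w_{\th z}-g'\rho$ is bounded on the wall.

The equation in \eqref{cr} is invariant under translations in $\th$ and under $\tau\mapsto\lambda^3\tau(\th,u/\lambda^2)$. Hence $\tau_\th$ and $\Lambda=3\tau-2u\rho$ solve the same linearized equation, and $\Lambda\approx1$. Their quotient $f=\tau_\th/\Lambda$ solves
\[
u\tau^{-2}f_\th-f_{uu}-2(\Lambda_u/\Lambda)f_u=0 .
\]
By the maximum principle, $|\tau_\th|\le C$ on $\Sigma_{d_0}$.

\emph{Step 2: higher derivatives.} Flatten the wall by setting $y=u-g(\th)$ and $T(\th,y)=\tau$. Then
\begin{equation}\label{crT}
T_{yy}=(g+y)T^{-2}(T_\th-g'T_y),\qquad T_y=gg'/T\quad\text{on }y=0 .
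\end{equation}
We show by induction on $n$ that $\p_\th^jT$ $(j\le n)$ and $\p_\th^jT_y$ $(j\le n-1)$ are bounded on $\Sigma_{d_0}$. The case $n=1$ is Step 1.

Let $n\ge2$ and $d\le d_0$. Put $f=\p_\th^nT$, $q=\p_\th^{n-1}T_y$ and $M=1+\max_{\Sigma_d}|f|$. Applying $\p_\th^{n-1}$ to \eqref{crT} gives $|q_y|\le C(1+|f|+|q|)$, and $|q|\le C$ on the wall. So $|q|\le CM$ on $\Sigma_d$.

Next apply $\p_\th^n$ to \eqref{crT}. Since $n\ge2$, no product contains two factors that are not yet known to be bounded. With $\mathcal Q=(g+y)T^{-2}(\p_\th-g'\p_y)-\p_y^2$ we therefore get
\[
|\mathcal Qf|\le C_1M\quad\text{on }\Sigma_d,\qquad|f_y|\le C_1M\quad\text{on }\Sigma_d\cap\{y=0\},
\]
where $C_1$ does not depend on $d$.

For a large $K$, independent of $d$, the function $\psi=M(e^{Kd}-e^{Ky})$ satisfies $\mathcal Q\psi>C_1M$ and $\psi_y|_{y=0}<-C_1M$. So $\pm f-\psi$ can attain its maximum over $\Sigma_d$ only where $u=d$. This gives
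\[
M\le C_d+(e^{Kd}-1)M .
\]
Fixing $d$ small bounds $f$ and $q$ on $\Sigma_d$, and hence on $\Sigma_{d_0}$. The induction is complete. The remaining $y$-derivatives are bounded by differentiating \eqref{crT}.
\end{proof}

\subsection{Proof of Proposition \ref{propbl}}

Define $\bar\Psi$ by $\bar\Psi_\zeta=u(\th,\bar\Psi)$ and $\bar\Psi(\th,0)=0$. Then $(\bar U,\bar V)=(\bar\Psi_\zeta,-\bar\Psi_\th)$ solves \eqref{pr}. The bound $w\ge c_0\min\{z,1\}$ gives
\[
\bar\Psi\gtrsim\min\{\zeta^2,\zeta\},\qquad\bar U\gtrsim\min\{\zeta,1\}.
\]

Where $\bar U\le d_0$, the function $y=\bar U-g$ solves $y_\zeta=T(\th,y)$ with $y(\th,0)=0$. By Lemma \ref{lemcr}, all derivatives of $\bar U$ and $\bar\Psi$ are bounded there. On the rest of each half-line $\th=\text{const}$ we have $\bar U\ge d_0$. There we differentiate $\bar\Psi_\zeta=u(\th,\bar\Psi)$ in $\th$. By Lemma \ref{lemvm} the coefficients decay exponentially, so Gronwall's inequality bounds $\p_\th^j\bar\Psi$ for every $j\ge1$. The chain rule now gives \eqref{blbd}.

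For $g\ge0$, apply this to $g+\frac1n$, divided by its root mean square. The bounds \eqref{blbd} are uniform in $n$, so the Arzel\`a--Ascoli theorem gives a solution for $g$.

For uniqueness, let $u_1,u_2$ be two solutions in von Mises variables. Then $q=u_1^2-u_2^2$ solves \eqref{linvm} with $\frac12(u_1+u_2)$ in place of $\bar U$. It is bounded and tends to zero at the wall. The convexity argument of Lemma \ref{lemliou} gives $q=0$.

Finally, let $g-1=O(\delta)$ in every $C^k$. Only small $\delta$ needs attention. Then $\cP$ is uniformly parabolic up to the wall, and all derivatives of its coefficient are bounded. The function $w-1$ solves $\cP(w-1)=0$ with boundary data $O(\delta)$. The maximum principle, the decay of the oscillation and the Schauder estimates are linear in $w-1$. Hence $C_\alpha=O(\delta)$. \qed

\end{document}
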